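\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n_+}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf1}
\newcommand{\B}{\mathcal B}
\newcommand{\normal}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Generic principal subspaces]{Generic principal subspaces of affine vertex algebras by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
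\subjclass[2020]{Primary 17B69; Secondary 17B67, 17B22}
\keywords{Principal subspace, admissible level, symplectic bosons, Kostant cascade, singular vector}

\begin{document}
\begin{abstract}
We give a short algebraic proof of the Li--Milas classification of generic
principal subspaces at admissible levels. Setting the highest-root current
equal to one lowers the rank and shifts the level. By induction, the
principal subspace is generic at every complex level $k$ with
$r^\vee k\notin\Z$, where $r^\vee$ is the lacing number. At the remaining
admissible levels we deduce nongenericity from the weight of the
Kac--Wakimoto singular vector. The proof needs no associated varieties, arc
spaces, tables of nilpotent orbits, or formulas for null vectors.
\end{abstract}
\maketitle

\section{Introduction}
The principal subspace of an affine vertex algebra, in the sense of Feigin
and Stoyanovsky \cite{FS}, is the subalgebra generated by the positive-root
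currents. In the universal algebra it has a PBW basis. A basic question is
whether this basis stays linearly independent in the simple quotient.

Let $\g=\mathfrak n_-\oplus\h\oplus\n$ be a complex simple Lie algebra with
positive roots $\Delta_+$, Coxeter number $h$, dual Coxeter number $h^\vee$,
and lacing number $r^\vee$. Put
\[
 N(k\Lambda_0)=U(\n\otimes t^{-1}\C[t^{-1}])\vac\subset V^k(\g),
\]
and let $W(k\Lambda_0)$ be its image in the simple graded quotient
$L_k(\g)$. Following Li and Milas \cite{LM}, we say that $W(k\Lambda_0)$ is
\emph{generic} if $N(k\Lambda_0)\to W(k\Lambda_0)$ is injective. Our purpose
is to give a simpler proof of their classification.

\begin{theorem}[{\cite[Theorem~1.1]{LM}}]\label{thm:classification}
Suppose that $k=-h^\vee+p/q$, with $p,q$ coprime positive integers, is
admissible (principal or coprincipal) and not integrable. Then
$W(k\Lambda_0)$ fails to be generic if and only if $q=r^\vee$, that is, if
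and only if $(\g,k)$ occurs in the table
\[
\begin{array}{c|c|l}
\g&q&k\\\hline
B_\ell\ (\ell\ge2)&2&-\ell+\frac32+j\\
C_\ell\ (\ell\ge3)&2&-\frac12+j\\
F_4&2&-\frac52+j\\
G_2&3&-\frac53+j\ \text{or}\ -\frac43+j
\end{array}
\qquad (j\in\Z_{\ge0}).
\]
In all other cases, and so always in types $A,D,E$,
\begin{equation}\label{eq:character}
 \ch W(k\Lambda_0)(z)=\prod_{r\ge1}(1-z^r)^{-|\Delta_+|}.
\end{equation}
\end{theorem}

In \cite{LM}, genericity is deduced from Arakawa's determination of the
associated variety of $L_k(\g)$ \cite{ArAssoc} and the Arakawa--Moreau
theorem on singular supports \cite{AMArc}. These reduce it to the dominance
of a moment map, which is checked type by type with the help of the tables in
\cite{AvEM,Pan}. Nongenericity is deduced from the explicit singular vectors
of Adamovi\'c, Per\v se, and Axtell--Lee \cite{Ad94,PerseB,PerseF,AL},
together with a further PBW identity in type $G_2$.

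We use none of these inputs. Our proof of genericity rests on the PBW theorem
and Wick's theorem, and treats all types at once. It does not involve
admissibility, and so gives more.

\begin{theorem}\label{thm:generic}
If $k\in\C$ and $r^\vee k\notin\Z$, then $W(k\Lambda_0)$ is generic.
\end{theorem}

The idea is to set the highest-root current $e_\theta(z)$ equal to $1$. The
other currents of the Heisenberg ideal of $\n$ then become symplectic bosons
and split off. What is left is the universal principal subspace for the roots
orthogonal to $\theta$, at a shifted level. We show that some relation
survives this operation if there is any, and that the shifted level is again
nonintegral.

For the converse we quote one classical fact about admissible modules: the
maximal ideal contains a singular vector of known weight \cite{KW88}. When
$q=r^\vee=2$, and for $G_2$ at level $-\frac53$, every vector of that weight
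lies in $N(k\Lambda_0)$. For $G_2$ at level $-\frac43$ we count
$\mathfrak{sl}_2$-invariants one degree higher. Integral shifts of the level
give the other $G_2$ cases.

Several ingredients come from earlier work. Passing repeatedly to the roots
orthogonal to a highest root is Kostant's cascade, which Joseph and Kostant
used to study $U(\n)$ \cite{Jo,Ko}. The shifted level is that of the affine
subalgebra of the minimal $W$-algebra \cite[Theorem~2.1(c)]{KW04}. Splitting
off free fields after making $e_\theta(z)$ invertible is the idea behind
inverse Hamiltonian reduction and related realizations \cite{Ad19,BMR}. No
theorem from these works is needed here. From \cite{LM} we take the statement
of Lemma~\ref{lem:shift} and its tensor-product strategy, and their $G_2$
identity suggested the weight examined in Lemma~\ref{lem:g2}. Both lemmas are
proved in full below. We do not treat the other results of \cite{LM}, on
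moment maps, $C_2$-algebras, and classical freeness.

Section~\ref{sec:prelim} collects notation and standard facts.
Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}.
Section~\ref{sec:nongeneric} treats the exceptional levels and completes the
proof of Theorem~\ref{thm:classification}.

\section{Notation, symplectic bosons, and admissible levels}\label{sec:prelim}

\subsection{Vacuum modules}
Let $\mathfrak a$ be a finite-dimensional Lie algebra with a symmetric
invariant form $\kappa$, possibly degenerate. On the vacuum module
$V^\kappa(\mathfrak a)$ the modes satisfy
\begin{equation}\label{eq:bracket}
 [a(r),b(s)]=[a,b](r+s)+r\kappa(a,b)\delta_{r+s,0},
 \qquad a(r)\vac=0\quad(r\ge0).
\end{equation}
The ordered monomials $a_1(-m_1)\cdots a_s(-m_s)\vac$, with $m_i\ge1$ and
$a_i$ in a fixed basis of $\mathfrak a$, form a basis. Such a monomial has
\emph{degree} $\sum_i m_i$. A \emph{submodule} is a subspace stable under all
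modes.

For the induction we allow $\g$ to be semisimple, with root system $\Delta$
and an arbitrary invariant form $\kappa$. Let $I\subset V^\kappa(\g)$ be the
largest graded submodule not containing $\vac$, and let
$N=V^\kappa(\n)\subset V^\kappa(\g)$. We call $(\g,\kappa)$ \emph{generic} if
$I\cap N=0$. For $\alpha\in\Delta$, choose an $\mathfrak{sl}_2$-triple
$(e_\alpha,\alpha^\vee,f_\alpha)$ and put
\[
 k_\alpha=\kappa(e_\alpha,f_\alpha)=\tfrac12\kappa(\alpha^\vee,\alpha^\vee).
\]
Within a simple factor, $k_\alpha$ is inversely proportional to the squared
length of $\alpha$. From \eqref{eq:bracket},
\begin{equation}\label{eq:sl2}
 f_\alpha(1)^me_\alpha(-1)^m\vac
 =m!\,k_\alpha(k_\alpha-1)\cdots(k_\alpha-m+1)\vac.
\end{equation}

If $\g$ is simple, level $k$ means $\kappa=k(\,\cdot\,,\,\cdot\,)$, where
long roots have $(\alpha,\alpha)=2$. Then $L_k(\g)=V^k(\g)/I$, so the two
notions of genericity agree. In this case $k_\alpha=k$ for long roots and
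$k_\alpha=r^\vee k$ for short roots.

\subsection{Symplectic bosons}\label{subsec:bosons}
Let $(F,\omega)$ be a finite-dimensional symplectic space, possibly zero. Its
$\beta\gamma$-system $\B$ is generated by fields
$\Phi_u(z)=\sum_r\Phi_u(r)z^{-r-1}$, linear in $u\in F$, with
\[
 [\Phi_u(r),\Phi_v(s)]=\omega(u,v)\delta_{r+s,-1}.
\]
As a vector space, $\B$ is the polynomial ring in the negative modes, and the
nonnegative modes span the partial derivatives.

Choose bases of $F$ with $\omega(u_i,u^j)=\delta_{ij}$. For
$x\in\mathfrak{sp}(F)$ put
\[
 Q_x(z)=\sum_rQ_x(r)z^{-r-1}=\frac12\sum_i\normal{\Phi_{xu^i}(z)\Phi_{u_i}(z)}.
\]
Wick's theorem gives the familiar relations
\begin{equation}\label{eq:wick}
\begin{aligned}
 {}[Q_x(r),\Phi_u(s)]&=\Phi_{xu}(r+s),\\
 [Q_x(r),Q_y(s)]&=Q_{[x,y]}(r+s)-\tfrac r2\tr_F(xy)\,\delta_{r+s,0}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:fock}
Let $M$ be a vector space. A subspace $J\subset M\otimes\B$ stable under all
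$1\otimes\Phi_u(r)$ equals $J'\otimes\B$, where
$J'=\{m\in M:m\otimes\vac\in J\}$.
\end{lemma}
\begin{proof}
Clearly $J'\otimes\B\subset J$. View $v\in J$ as a polynomial with
coefficients in $M$. Differentiation shows that the coefficient of a monomial
of highest total degree lies in $J'$. Subtract that term and repeat.
\end{proof}

\subsection{Admissible levels}\label{subsec:admissible}
Let $\g$ be simple. Recall that $k$ is admissible exactly when
\begin{equation}\label{eq:admissible}
 k+h^\vee=\frac pq,\quad p,q\in\Z_{>0},\quad(p,q)=1,\qquad
 p\ge\begin{cases}h^\vee,&(q,r^\vee)=1,\\ h,&(q,r^\vee)=r^\vee;\end{cases}
\end{equation}
see \cite[Section~3]{ArO}. Among these levels, the integrable ones are those
with $q=1$. Write $\theta_s$ for the highest short root.

\begin{proposition}[Kac--Wakimoto]\label{prop:KW}
Let $k$ be admissible with $q=r^\vee>1$, and put $n=p-h+1$. Then $I$ contains
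a nonzero singular vector $S$ of degree $n$ and $\h$-weight $n\theta_s$.
\end{proposition}

This is a special case of \cite[Theorem~1 and Section~2, Corollary~1]{KW88};
see also \cite[Proposition~3.7]{JSW}. By those results, at an admissible
level $I$ is nonzero and is generated by a singular vector of weight
$s_\gamma(k\Lambda_0+\widehat\rho)-\widehat\rho$, where $\gamma$ is the
unique simple integral root of $k\Lambda_0$ that is not a root of $\g$. For
$q=r^\vee>1$ one has $\gamma=\delta-\theta_s$ \cite[Section~3]{ArO}, and
\[
 \langle k\Lambda_0+\widehat\rho,\gamma^\vee\rangle
 =r^\vee(k+h^\vee)-(h-1)=n.
\]
Proposition~\ref{prop:KW} is used only in Section~\ref{sec:nongeneric}.

\section{Genericity at nonintegral levels}\label{sec:generic}

\subsection{Removing the highest root}
Let $\g\ne0$ be semisimple, with an invariant form $\kappa$. Let $\theta$ be
the highest root of one simple factor, put $e=e_\theta$, and let $\g_j$ be
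the $j$-eigenspace of $\ad\theta^\vee$. The algebra
$\g^\natural=[\g_0,\g_0]$ is semisimple of smaller rank, and its roots are
those orthogonal to $\theta$. Since $\theta$ is long and dominant,
\[
 \g_2=\C e,\qquad
 \n=(\n\cap\g^\natural)\oplus\g_1\oplus\C e.
\]
The element $e$ is central in the subalgebra
\[
 \mathfrak j=\g^\natural\oplus\g_1\oplus\C e\supset\n.
\]
Define a $\g^\natural$-invariant skew form on $\g_1$ by
$[u,v]=\omega(u,v)e$. It is nondegenerate, because
$\gamma\mapsto-s_\theta\gamma=\theta-\gamma$ permutes the set $\Delta_1$ of
roots of $\g_1$. Let $\B$ be the $\beta\gamma$-system of $(\g_1,\omega)$, and
put
\begin{equation}\label{eq:level}
 \kappa^\natural(x,y)=\kappa(x,y)+\tfrac12\tr_{\g_1}(\ad x\ad y)
 \qquad(x,y\in\g^\natural).
\end{equation}
We write $V^\natural=V^{\kappa^\natural}(\g^\natural)$, and
$I^\natural,N^\natural,k_\alpha^\natural$ for the objects attached to
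$(\g^\natural,\kappa^\natural)$ and $\n\cap\g^\natural$.

Let the modes of $\mathfrak j$ act on $V^\natural\otimes\B$ by
\begin{equation}\label{eq:action}
 x(r)\mapsto x(r)\otimes1+1\otimes Q_x(r),\qquad
 u(r)\mapsto1\otimes\Phi_u(r),\qquad
 e(r)\mapsto\delta_{r,-1},
\end{equation}
where $x\in\g^\natural$ and $u\in\g_1$. These operators satisfy
\eqref{eq:bracket}, by \eqref{eq:wick}, \eqref{eq:level}, and
$\kappa(\mathfrak j,\g_1\oplus\C e)=0$. Hence there is a module map
\[
 \phi:V^\kappa(\mathfrak j)\longrightarrow V^\natural\otimes\B,
 \qquad\vac\longmapsto\vac\otimes\vac.
\]
By \eqref{eq:action}, $\phi(N)\subset N^\natural\otimes\B$.

\subsection{A reduction criterion}
We show that $\phi$ sends relations to relations, and that it cannot kill all
of them.

\begin{lemma}\label{lem:proper}
If $k_\theta\notin\Z_{\ge0}$, then
$\phi(I\cap V^\kappa(\mathfrak j))\subset I^\natural\otimes\B$.
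\end{lemma}
\begin{proof}
The image $J=\phi(I\cap V^\kappa(\mathfrak j))$ is stable under the operators
\eqref{eq:action}. By Lemma~\ref{lem:fock}, $J=J'\otimes\B$. It is then
stable under $1\otimes Q_x(r)$, and hence under $x(r)\otimes1$. So $J'$ is a
submodule of $V^\natural$.

Regrade $V^\kappa(\mathfrak j)$ by degree minus $\frac12\theta^\vee(0)$, so
that $a(-m)$ counts as $m-j/2$ for $a\in\g_j$. The subspace
$I\cap V^\kappa(\mathfrak j)$ is still graded, since it is stable under
$\theta^\vee(0)$. The map $\phi$ preserves the new grading if $V^\natural$
has its usual degree and $\Phi_u(-m)$ counts as $m-\frac12$. Thus $J$ and
$J'$ are graded.

Every negative mode of $\mathfrak j$ has positive new degree, except $e(-1)$.
The part of $V^\kappa(\mathfrak j)$ of new degree zero is therefore
$\C[e(-1)]\vac$. It meets $I$ trivially, because $I$ is graded in the usual
sense and contains no $e(-1)^m\vac$ by \eqref{eq:sl2}. Hence
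$\vac\notin J'$, and $J'\subset I^\natural$.
\end{proof}

\begin{lemma}\label{lem:survive}
If $I\cap N\ne0$, then $\phi(I\cap N)\ne0$.
\end{lemma}
\begin{proof}
Put $y_i=e(-i-1)-\delta_{i,0}$ for $i\ge0$, and let $\mathfrak m$ be the
ideal they generate in $\C[y_0,y_1,\ldots]$. By PBW, $N$ is free over this
ring on the vectors $b=XY\vac$, where $X$ and $Y$ are ordered monomials in
the negative modes of $\n\cap\g^\natural$ and $\g_1$, respectively. Let
$\Phi_Y\in\B$ be the monomial corresponding to $Y$. Then
\[
 \phi(b)=X\vac\otimes\Phi_Y
 +(\text{terms of lower degree in the first factor}),
\]
so the $\phi(b)$ are linearly independent. Each $y_i$ acts as zero on
$V^\natural\otimes\B$. Therefore
\begin{equation}\label{eq:kernel}
 N\cap\ker\phi=\mathfrak mN.
\end{equation}

For $j\ge0$, the operator $H_j=\frac12\theta^\vee(j)$ preserves both $N$ and
$I$. The commutator $[H_j,y_i]=e(j-i-1)$ acts on $N$ as $0$ for $i<j$, as
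$1+y_0$ for $i=j$, and as $y_{i-j}$ for $i>j$. Hence
\begin{equation}\label{eq:derivative}
 H_j(Pb)\equiv\frac{\partial P}{\partial y_j}\,b\pmod{\mathfrak m^dN}
 \qquad(P\in\mathfrak m^d,\ d\ge1).
\end{equation}
Let $d$ be the largest integer with $I\cap N\subset\mathfrak m^dN$. It exists
because $\bigcap_d\mathfrak m^dN=0$. Choose $v=\sum_bP_bb\in I\cap N$ outside
$\mathfrak m^{d+1}N$. If $d\ge1$, then some $\partial P_b/\partial y_j$ lies
outside $\mathfrak m^d$. By \eqref{eq:derivative}, the vector
$H_jv\in I\cap N$ lies outside $\mathfrak m^dN$, a contradiction. So $d=0$,
and \eqref{eq:kernel} gives $\phi(v)\ne0$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $k_\theta\notin\Z_{\ge0}$ and $(\g^\natural,\kappa^\natural)$ is generic,
then $(\g,\kappa)$ is generic.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:proper} gives
$\phi(I\cap N)\subset(I^\natural\cap N^\natural)\otimes\B=0$. Now apply
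Lemma~\ref{lem:survive}.
\end{proof}

\subsection{The shifted level}
\begin{lemma}\label{lem:level}
If $k_\gamma\notin\Z$ for all roots $\gamma$ of $\g$, then
$k^\natural_\alpha\notin\Z$ for all roots $\alpha$ of $\g^\natural$.
\end{lemma}
\begin{proof}
By \eqref{eq:level},
\[
 k_\alpha^\natural-k_\alpha
 =\frac14\sum_{\gamma\in\Delta_1}\langle\gamma,\alpha^\vee\rangle^2.
\]
The commuting involutions $s_\alpha$ and $-s_\theta$ act on $\Delta_1$ and
preserve the summand. Let $\Pi$ be the plane spanned by $\theta$ and
$\alpha$. A root $\gamma\in\Delta_1\setminus\Pi$ with nonzero summand has an
orbit of size four. Indeed, $s_\alpha$ moves it, while $-s_\theta$ and
$-s_\theta s_\alpha$ negate its component orthogonal to $\Pi$. So the roots
outside $\Pi$ contribute an integer to $k_\alpha^\natural-k_\alpha$.

The rank-two root system $\Delta\cap\Pi$ contains the orthogonal roots
$\theta$ and $\alpha$, with $\theta$ long. This leaves three possibilities:
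\[
\begin{array}{c|c|c}
\Delta\cap\Pi&\Delta_1\cap\Pi&\text{contribution}\\\hline
A_1\times A_1&\varnothing&0\\
B_2&(\theta\pm\alpha)/2&1/2\\
G_2&(\theta\pm\alpha)/2,\ (\theta\pm3\alpha)/2&5
\end{array}
\]
In the first and third cases $k_\alpha^\natural\in k_\alpha+\Z$. In the
second, $\gamma=(\theta+\alpha)/2$ has half the squared length of $\alpha$,
so $k_\gamma=2k_\alpha$ and $2k_\alpha^\natural\in k_\gamma+\Z$. In each case
$k_\alpha^\natural\notin\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We claim that a semisimple pair $(\g,\kappa)$ is generic whenever no
$k_\alpha$ is an integer. This is trivial for $\g=0$. In general it follows
by induction on the rank from Lemma~\ref{lem:level} and
Proposition~\ref{prop:reduction}. For simple $\g$ at level $k$, each
$k_\alpha$ is $k$ or $r^\vee k$, and neither is an integer if
$r^\vee k\notin\Z$.
\end{proof}

\begin{remark}
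For $\g=\mathfrak{sp}_4$, the algebra $\g^\natural$ is $\mathfrak{sl}_2$ at
level $k+\frac12$. For $\g=G_2$, it is $\mathfrak{sl}_2$ at level $3k+5$. In
both cases the levels listed in Theorem~\ref{thm:classification} are exactly
the $k\notin\Z$ for which the new level is a nonnegative integer.
\end{remark}

\section{The exceptional levels}\label{sec:nongeneric}

\subsection{Denominator two}
Let $\g$ be simple and let $k$ be admissible with $q=r^\vee>1$. Take $n$ and
$S$ from Proposition~\ref{prop:KW}. We call the eigenvalue of $\theta_s^\vee$
the \emph{charge}, and write $\g^j$ for the part of $\g$ of charge $j$. Then
$\g^j=0$ for $j>r^\vee$, and $\g^{>0}\subset\n$ because $\theta_s$ is
dominant. Put
\[
 N'=V^k(\g^{>0})\subset N.
\]

\begin{proposition}\label{prop:charge}
If $r^\vee=2$, or if $\g=G_2$ and $k=-\frac53$, then $S\in N$. In particular,
$W(k\Lambda_0)$ is nongeneric.
\end{proposition}
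\begin{proof}
The vector $S$ has degree $n$ and charge $2n$. A monomial of degree $n$ has
at most $n$ factors. If one of them has nonpositive charge, the total charge
is at most $r^\vee(n-1)$. This is less than $2n$ when $r^\vee=2$. The same
holds for $G_2$ at level $-\frac53$, where $p=7$ and $n=2$. Hence $S\in N'$.
\end{proof}

\subsection{Type \texorpdfstring{$G_2$}{G2}}
Let $\alpha$ and $\beta$ be the short and long simple roots. Then
$\theta_s=2\alpha+\beta$, and the charge of a root is its coefficient of
$\alpha$. Let $\mathfrak s\subset\g^0$ be the copy of $\mathfrak{sl}_2$
attached to $\beta$, and write $[d]$ for its irreducible module of dimension
$d$. As $\mathfrak s$-modules,
\[
 \g^0\cong[3]\oplus[1],\qquad
 \g^{\pm1}\cong\g^{\pm3}\cong[2],\qquad
 \g^{\pm2}\cong[1].
\]
The Casimir element $\Omega$ of $\g$ acts on the irreducible module of
highest weight $\lambda$ by $c(\lambda)=(\lambda,\lambda+2\rho)$. We have
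$c(\lambda)\ge c(\nu)$ for every dominant weight $\nu$ of that module, and
\begin{equation}\label{eq:casimir}
 c(m\theta_s)=\tfrac23m(m+5).
\end{equation}

\begin{lemma}\label{lem:g2}
In type $G_2$, the principal subspace $W(-\frac43\Lambda_0)$ is nongeneric.
\end{lemma}
\begin{proof}
Here $p=8$ and $n=3$. Let $X\subset V^k(\g)$ be the subspace of degree $4$
and charge $8$. We show that
\begin{equation}\label{eq:count}
 \dim\bigl(X/(X\cap N')\bigr)^{\mathfrak s}=1,
 \qquad\dim(X\cap I)^{\mathfrak s}\ge2.
\end{equation}
The natural map from the second space to the first then has a nonzero kernel,
so $I\cap N'\ne0$.

A monomial of charge $8$ has at least three factors of positive charge. A
monomial in $X$ outside $N'$ therefore has four factors, all of mode $-1$,
with charges $(3,3,2,0)$ or $(3,3,3,-1)$. Reordering its factors changes it
by shorter monomials, which lie in $N'$. Thus, as $\mathfrak s$-modules,
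\begin{align*}
 X/(X\cap N')
 &\cong(\operatorname{Sym}^2\g^3\otimes\g^2\otimes\g^0)
 \oplus(\operatorname{Sym}^3\g^3\otimes\g^{-1})\\
 &\cong([3]\otimes[3])\oplus[3]\oplus([4]\otimes[2]).
\end{align*}
This proves the first half of \eqref{eq:count}.

Let $E=U(\g)S$, the irreducible $\g$-module of highest weight $3\theta_s$,
and consider the $\g$-module map
\[
 \mu:\g\otimes E\longrightarrow I,\qquad x\otimes v\longmapsto x(-1)v.
\]
The vector $S$ spans a copy of $[1]$ of charge $6$, and $f_\alpha(0)S\ne0$
generates a copy of $[2]$ of charge $5$. Tensoring these with $\g^2$ and
$\g^3$, respectively, gives two independent $\mathfrak s$-invariants of
charge $8$ in $\g\otimes E$. Both have weight $4\theta_s$. So it suffices to
show that $4\theta_s$ is not a weight of $\ker\mu$.

The positive modes kill $E$. Let $\widehat E$ be the level-$k$ module induced
from $E$. Then $\mu$ is the restriction of the natural map
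$\widehat E\to V^k(\g)$ to $\g(-1)E\cong\g\otimes E$. That map is injective
on $E$, so the positive modes kill $\ker\mu\subset\widehat E$. On vectors
killed by the positive modes, the Sugawara operator is
\[
 L_0=\frac{\Omega}{2(k+h^\vee)}=\frac3{16}\,\Omega.
\]
It equals $3$ on $E$, so $L_0=4$ on $\g(-1)E$, and $\Omega=\frac{64}3$ on
$\ker\mu$. But $c(4\theta_s)=24>\frac{64}3$ by \eqref{eq:casimir}. Hence
$4\theta_s$ is not a weight of $\ker\mu$.
\end{proof}

\subsection{Integral shifts of the level}
The next statement appears in \cite[Section~3]{LM}. We replace the dimension
estimate given there by the Ore condition.

\begin{lemma}\label{lem:shift}
Let $\g$ be simple and $k\in\C$. If $W(k\Lambda_0)$ is nongeneric, so is
$W((k+1)\Lambda_0)$.
\end{lemma}
\begin{proof}
Choose a nonzero $P\in U(\n\otimes t^{-1}\C[t^{-1}])$ killing
$\vac\in L_k(\g)$. Since $\n$ is nilpotent, $P\in U(\mathfrak a)$ for a
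finite-dimensional subalgebra $\mathfrak a$ spanned by modes $e_\gamma(-m)$
with $\gamma\in\Delta_+$ and $m\ge1$. Call an $\mathfrak a$-module
\emph{torsion} if each of its vectors is killed by a nonzero element of
$U(\mathfrak a)$. The ring $U(\mathfrak a)$ is a noetherian domain, so it
satisfies the Ore condition: for each $A\in U(\mathfrak a)$ there is
$A'\ne0$ with $A'A\in U(\mathfrak a)P$. Thus
$M=U(\mathfrak a)\vac\subset L_k(\g)$ is torsion.

The modes $e_\gamma(-m)$ act locally nilpotently on the integrable module
$L_1(\g)$. By PBW, $M_1=U(\mathfrak a)\vac\subset L_1(\g)$ is
finite-dimensional. As $\mathfrak a$ raises degrees, the composition factors
of $M_1$ are trivial. So $M\otimes M_1$ is a finite iterated extension of
copies of $M$, and it is torsion because $U(\mathfrak a)$ is a domain. In
particular, some nonzero $P'\in U(\mathfrak a)$ kills $\vac\otimes\vac$.
Under the diagonal action on $L_k(\g)\otimes L_1(\g)$, this vector generates
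a nonzero graded quotient of $V^{k+1}(\g)$, which maps onto $L_{k+1}(\g)$.
Hence $P'\vac=0$ in $L_{k+1}(\g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Since $k$ is not integrable, $q\ge2$. If $q\ne r^\vee$, then $q$ does not
divide $r^\vee\in\{1,2,3\}$, so $r^\vee k\notin\Z$. By
Theorem~\ref{thm:generic}, $W(k\Lambda_0)$ is generic, and the PBW basis of
$N(k\Lambda_0)$ gives \eqref{eq:character}.

Suppose that $q=r^\vee$. In types $B_\ell,C_\ell,F_4,G_2$, the pair
$(h,h^\vee)$ is $(2\ell,2\ell-1)$, $(2\ell,\ell+1)$, $(12,9)$, $(6,4)$,
respectively. So \eqref{eq:admissible} gives exactly the levels in the table.
Proposition~\ref{prop:charge} proves nongenericity in the first three rows
and for $G_2$ at level $-\frac53$. Lemma~\ref{lem:g2} proves it at level
$-\frac43$, and Lemma~\ref{lem:shift} gives the rest of the last row.
\end{proof}

\end{document}
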